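\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bbf}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial\Omega}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Uniform decay in linear magnetoelasticity]{A short proof of the geometric criterion for uniform decay in linear magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

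\begin{document}

\begin{abstract}
Duyckaerts proved that the energy of the linear system of magnetoelasticity in a bounded domain decays uniformly exactly when certain rays, called $\Bbf$-resistant, have bounded length. We give a short proof of both implications. The undamped elastic waves follow a single anisotropic billiard, in which a conversion between longitudinal and transversal waves is an ordinary reflection. The proof rests on Green's formula and a smoothing argument. It quotes no theorem on the propagation of singularities or of measures.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system of magnetoelasticity}
Consider a conducting elastic body which fills a smooth, bounded, simply connected domain $\Omega\subset\RR^3$, with inward unit normal $N$. It is placed in a constant magnetic field $\Bbf=Be_1$, $B\neq0$. Its displacement $v$ and the induced field $H$ satisfy
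\begin{equation}\label{magneto}
\begin{gathered}
\partial_t^2v+\Lambda v=\kappa\curl H\wedge\Bbf,\qquad
\Lambda:=-\mu\Delta-(\lambda+\mu)\nabla\dv,\\
\beta\partial_tH+\curl\curl H=\beta\curl(\partial_tv\wedge\Bbf),\qquad \dv H=0,\\
v=0,\quad H\cdot N=0,\quad \curl H\wedge N=0\quad\text{on }\bd.
\end{gathered}
\end{equation}
Here $\kappa,\beta>0$. The longitudinal and transversal speeds $c_L=\sqrt{\lambda+2\mu}$ and $c_T=\sqrt\mu$ are positive and distinct; either may be the larger. The energy
$$E(t)=\frac12\int_\Omega|\partial_tv|^2+\mu|\nabla v|^2+(\lambda+\mu)|\dv v|^2+\kappa|H|^2\,dx$$
is nonincreasing. It \emph{decays uniformly} if $E(t)/E(0)\to0$ as $t\to+\infty$, uniformly over nonzero solutions. The decay is then exponential.

Perla Menzala and Zuazua \cite{PZ} proved that the energy of each solution tends to $0$. For the related system of thermoelasticity, uniform decay was linked to the geometry of rays by Lebeau and Zuazua \cite{LZ} and by Burq and Lebeau \cite{BL}. The domains in which the energy of \eqref{magneto} decays uniformly were characterized by Duyckaerts \cite[Theorem 1]{D1}, \cite{D2}. This is the theorem we prove again. The preprint \cite{D1} also contains a result on polynomial decay for smooth data, which we do not discuss.

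\subsection{Uniform decay}\label{intro.unif}
Fix $d\in C^\infty(\RR^3)$, positive in $\Omega$ and equal to the signed distance to $\bd$ near $\bd$. A \emph{ray of speed $c$} is a generalized bicharacteristic of $\partial_t^2-c^2\Delta$ \cite[\S24.3]{Hor}. We parametrize it by time and write it $(x(t),\xi(t))$, with $x\in\overline\Omega$, $c|\xi|=1$ and $\dot x=c^2\xi$. Set $k=d''(x)\dot x\cdot\dot x$. The definition requires one of the following at each time $t$:
\begin{itemize}
\item $x\in\Omega$ and $\ddot x=0$;
\item $t$ is an isolated time of contact with $\bd$, at which the curve is transversal and is reflected specularly;
\item $x\in\bd$, $N\cdot\xi=0$ and $\ddot x=\max(-k,0)N$.
\end{itemize}
Extend $N$ to a smooth field on $\RR^3$ with $|N|<1$ in $\Omega$, and set
$$\eta=\eta(x,\xi):=\xi-(N(x)\cdot\xi)N(x).$$
Then $(x,\eta)$ determines $\xi$ if $x\in\Omega$, and only its tangential part if $x\in\bd$. Thus it represents a point of the compressed cotangent bundle. It is continuous along rays. If $\bd$ has no contact of infinite order with its tangents, every ray extends to all times and is determined by the value of $(x,\eta)$ at one time (Melrose and Sj\"ostrand \cite{MS}; see \cite[\S24.3]{Hor}). Let
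$$K_L:=\{\pm e_1/c_L\},\qquad K_T:=\{\xi:\ \xi_1=0,\ c_T|\xi|=1\}.$$

\begin{Def}[\cite{D1}]
A \emph{$\Bbf$-resistant ray} is a curve $(x,\xi)$ on an open interval, with $(x,\eta)$ continuous, made of finitely many pieces such that:
\begin{itemize}
\item each piece is a ray of speed $c_Z$ with $\xi\in K_Z$, where $Z=L$ or $Z=T$;
\item at the junction of two pieces, called a \emph{conversion}, the type $Z$ changes, $x\in\bd$, and the point is hyperbolic for both speeds: $|\eta|<\min(1/c_L,1/c_T)$.
\end{itemize}
\end{Def}

\begin{maintheo}[Duyckaerts]\label{main}
Assume that $\bd$ has no contact of infinite order with its tangents. Then the energy of \eqref{magneto} decays uniformly if and only if the lengths of the $\Bbf$-resistant rays are bounded.
\end{maintheo}

Length and duration are comparable, and we shall use duration.

\subsection{Method of proof}
In \cite{D1}, a defect measure is attached to each of the longitudinal and transversal parts of a solution of the Lam\'e system $\partial_t^2u+\Lambda u=0$. The elliptic, glancing and hyperbolic regions of the two speeds are then examined case by case, in order to find Lopatinsky conditions and to apply the propagation theorem of \cite{BL}. Two observations allow us to dispense with this analysis and with that theorem.

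First, let $G_0=\operatorname{diag}(c_L^2,c_T^2,c_T^2)$. On both $K_L$ and $K_T$, the velocity is $G_0\xi$ and $\xi\cdot G_0\xi=1$. So the total energy of an undamped wave obeys one scalar transport equation, that of the billiard associated with $G_0$. We write it as a continuity equation in $\RR^6$ and solve it by smoothing. This gives the sufficient condition.

Second, if $\phi$ solves the scalar wave equation of speed $c_T$ with Dirichlet condition, then $\curl\curl(\phi e_1)$ solves the Lam\'e system. When $\phi$ concentrates on a ray orthogonal to $\Bbf$, this solution also satisfies the Dirichlet condition asymptotically, whether the ray reflects, grazes or glides. The same holds for $\nabla\dv(\phi e_1)$ on longitudinal pieces. For the necessary condition, only the conversions remain to be examined, and they are transversal to the boundary.

Several ideas are borrowed. The reduction to the Lam\'e system, the energy comparison in Proposition \ref{reduction} b) and the polarization argument at conversions are adapted from \cite{D1}. The transport equation with a boundary term is due to G\'erard and Leichtnam \cite{GL} in the scalar case. Burq, Dehman and Le Rousseau \cite{BDL} deduce from it, by another method and for rough metrics, that the support of the measure is a union of rays. Our smoothing argument is that of Ambrosio's superposition principle \cite[\S8.2]{AGS}; see Almi, Rossi and Savar\'e \cite{ARS} for a general principle with singular flux. Billiards with a reaction measure are classical in mechanics \cite{Sch}, and the potentials above are those of Hertz. The use of defect measures for a necessary condition comes from \cite{BG}.

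Apart from textbook analysis, we quote the results of \cite{PZ} recalled in \S\ref{sec.semigroup}, the Gearhart--Pr\"uss theorem, the existence of semiclassical measures, and the uniqueness of rays stated above.

Section \ref{sec.red} reduces the theorem to statements on the Lam\'e system. Section \ref{sec.mes} contains the trace estimates and the propagation of measures. The two implications are proved in Sections \ref{sec.CS} and \ref{sec.CN}.

\section{Reduction to the Lam\'e system}\label{sec.red}

\subsection{Notations and preliminary results}\label{sec.not}
Functions are complex valued, which does not affect uniform decay. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, and add an index $\partial$ for $L^2(\bd)$. Most objects depend on a parameter $h$, which runs through a sequence tending to $0$. We omit it from the notation and extract subsequences freely. Unless otherwise stated, limits of functions are taken in $L^2(\Omega)$.

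Let $D=-i\nabla$. An \emph{operator} is a finite sum $P=\sum p_\alpha(x)(hD)^\alpha$ with smooth scalar or matrix coefficients, which may depend polynomially on $h$. Its symbol is $p(x,\xi)=\sum p_\alpha(x)\xi^\alpha$, taken at $h=0$. A sequence $z\in C^\infty(\overline\Omega)$ is \emph{tame} if $\|Pz\|=O(1)$ for every operator $P$. The inequality $\|z\|_{H^j}^2\le C\|z\|\,\|z\|_{H^{2j}}$ gives
\begin{equation}\label{interp}
\|Pz\|\le C\|z\|^{1/2}\qquad\text{if $z$ is tame}.
\end{equation}

The symbol of $h^2\Lambda$ is $\Lambda(\xi)=\Lambda_L(\xi)+\Lambda_T(\xi)$, where
\begin{equation}\label{proj}
\Lambda_L=c_L^2\,\xi\otimes\xi,\qquad
\Lambda_T=c_T^2(|\xi|^2-\xi\otimes\xi),\qquad
\Lambda\Lambda_Z=\Lambda_Z\Lambda=c_Z^2|\xi|^2\Lambda_Z.
\end{equation}
In the rest of this subsection and in Section \ref{sec.mes}, $\Lambda$ may also stand for the scalar operator $-c^2\Delta$. In both cases $\Lambda$, with the Dirichlet condition, is strongly elliptic, self-adjoint and positive. We set $\Box=\partial_t^2+\Lambda$.

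\begin{Def}
A \emph{wave} is a sequence $u(t)=e^{-it\sqrt\Lambda}u(0)$ such that $\|u(0)\|=1$ and $u(0)$ lies in the spectral subspace $\{|h\sqrt\Lambda-1|\le\eps_h\}$, for some $\eps_h\to0$. According to the choice of $\Lambda$, we call it a \emph{Lam\'e wave} or a \emph{scalar wave of speed $c$}.
\end{Def}

A wave satisfies $\Box u=0$, and every $\Lambda^ju$ vanishes on $\bd$. By elliptic regularity, for every operator $P$ and uniformly in $t$,
\begin{equation}\label{wave}
\|Pu\|=O(1),\qquad \|P(ih\partial_tu-u)\|+\|P(h^2\Lambda u-u)\|=O(\eps_h).
\end{equation}

\begin{lem}\label{cutoff}
Let $z\in H^1_0(\Omega)$ satisfy $\|z\|\to1$ and $\delta:=\|(h\sqrt\Lambda-1)z\|\to0$. Then there is a wave $u$ such that
$$\|u(0)-z\|+\|hD(u(0)-z)\|\to0,\qquad \|(h\sqrt\Lambda-1)u(0)\|\le2\delta.$$
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projector corresponding to $\eps_h=(h+\delta)^{1/2}$. Then $\|z-\Pi z\|\le\eps_h$ and $\|h\sqrt\Lambda(z-\Pi z)\|\le\eps_h+\delta$. Take $u(0)=\Pi z/\|\Pi z\|$.
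\end{proof}

\subsection{The semigroup}\label{sec.semigroup}
Let $\mathcal H$ be the space of divergence-free $L^2$ fields tangent to $\bd$, and let $\cX=H_0^1\times L^2\times\mathcal H$, with norm $\sqrt{2E}$. The generator of \eqref{magneto} is
$$\cA(v,w,H)=\big(w,\ -\Lambda v+\kappa\curl H\wedge\Bbf,\ \curl(w\wedge\Bbf)-\beta^{-1}\curl\curl H\big).$$
Its domain is defined by $v,H\in H^2$, $w\in H^1_0$, and $\curl H\wedge N=0$ on $\bd$. By \cite{PZ}, $\cA$ generates a contraction semigroup which tends strongly to $0$, and
\begin{equation}\label{dissip}
\re(\cA V,V)_{\cX}=-\frac\kappa\beta\|\curl H\|^2,\qquad V=(v,w,H).
\end{equation}
The resolvent is compact, so $\cA$ has no spectrum on $i\RR$. By the Gearhart--Pr\"uss theorem \cite{Pr}, the decay is uniform if and only if $(i\omega-\cA)^{-1}$ is bounded uniformly for $\omega\in\RR$. Finally, $\|H\|\le C\|\curl H\|$ on $\mathcal H\cap H^1$, because $\Omega$ is simply connected \cite[Appendix I]{Te}.

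\begin{prop}\label{reduction}
{\bf a)} If the decay is not uniform, there is a Lam\'e wave such that $\|h\curl(u(t)\wedge e_1)\|\to0$, locally uniformly in $t$.

{\bf b)} If for every $T>0$ there is a Lam\'e wave such that $\int_0^T\|u\wedge e_1\|^2dt\to0$, the decay is not uniform.
\end{prop}

\begin{proof}
a) Since $\cA$ is real, there are $\omega=1/h\to+\infty$ and unit vectors $V=(v,w,H)$ with $(i\omega-\cA)V\to0$ in $\cX$. By \eqref{dissip}, $\curl H\to0$, hence $H\to0$. The first two components of the equation then give
$$(\omega-\sqrt\Lambda)(w+i\sqrt\Lambda v)\to0,\qquad(\omega+\sqrt\Lambda)(w-i\sqrt\Lambda v)\to0.$$
By the second relation, $w-i\sqrt\Lambda v$ and its image under $\omega-\sqrt\Lambda$ tend to $0$. Thus $\|w\|^2\to1/2$ and $(\omega-\sqrt\Lambda)w\to0$. Let $u$ be the wave given by Lemma \ref{cutoff} for $z=\sqrt2\,w$. As $\delta=o(h)$, we have $u(t)-e^{-it\omega}u(0)\to0$ locally uniformly in $t$. By \eqref{interp}, it remains to show that $r:=h\curl(u(0)\wedge\Bbf)$ tends to $0$. Pair the third component of the equation with $hr$. Since $\curl H\wedge N=0$ on $\bd$ and $r$ is tame,
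$$\big(h\curl(w\wedge\Bbf),r\big)=i(H,r)+\beta^{-1}(\curl H,h\curl r)+o(1)\to0.$$
The left side is $\|r\|^2/\sqrt2+o(1)$.

b) Let $U=(hu,h\partial_tu,0)$, whose norm in $\cX$ is independent of $t$ and tends to $\sqrt2$. Let $V(t)=e^{t\cA}U(0)=(v,w,H)$. Then $(\partial_t-\cA)(V-U)=(0,0,\curl(h\partial_tu\wedge\Bbf))$, so
$$\frac12\frac d{dt}\|V-U\|_{\cX}^2=-\frac\kappa\beta\|\curl H\|^2+\kappa\re(h\partial_tu\wedge\Bbf,\curl H)\le\frac{\kappa\beta}4\|h\partial_tu\wedge\Bbf\|^2.$$
By \eqref{wave}, $V(T)-U(T)\to0$ in $\cX$. Hence $E(T)/E(0)\to1$ for the solutions $V$.
\end{proof}

\section{Defect measures}\label{sec.mes}

In this section $u$ is a Lam\'e wave or a scalar wave.

\subsection{Green's formula}
Set $D_N=N\cdot D$ and $g=hD_Nu_{|\bd}$. The operators $X_j=hD_j-N_jhD_N$, with symbols $\eta_j$, are tangent to $\bd$. A \emph{tangential} operator is a polynomial in $X_1,X_2,X_3$ with smooth scalar coefficients. It preserves the Dirichlet condition. If $A$ is any scalar operator, with symbol $a$, then $h[\Lambda,A]$ is an operator with symbol $-i\nabla_\xi\Lambda\cdot\nabla_xa$. In particular $\|h\Box Au\|=O(1)$.

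Let $S(v,z)=\frac12(ih\partial_tv,z)+\frac12(v,ih\partial_tz)$. If $v,z$ are smooth and $z=0$ on $\bd$, Green's formula gives
\begin{equation}\label{green}
\frac d{dt}S(v,z)=\frac{ih}2\big((\Box v,z)-(v,\Box z)\big)+\frac12\big(v,\Lambda(N)hD_Nz\big)_\partial.
\end{equation}
The matrix $\Lambda(N)$ is positive definite. By \eqref{wave}, $S(v,z)=(v,z)+o(1)$ uniformly in $t$ when $v$ and $z$ are obtained by applying operators to waves. Taking $v=z=Au$ with $A$ tangential, we get
\begin{equation}\label{speed}
\|Au(t)\|^2\le\|Au(s)\|^2+C|t-s|+o(1),
\end{equation}
uniformly in $s$ and $t$.

\subsection{Estimates on traces}

\begin{lem}\label{traces}
Let $P$ be an operator, and $J$ a compact interval of bounded length, which may depend on $h$.
\begin{itemize}
\item[{\bf a)}] $Pu$ is bounded in $L^2(J\times\bd)$.
\item[{\bf b)}] If $A$ is tangential and $\sup_J\|Au\|\to0$, then $PAu\to0$ in $L^2(J\times\bd)$.
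\item[{\bf c)}] Let $u$ be scalar and let $P$ have constant coefficients. If $Pu\to0$ in $L^2(J\times\Omega)$ and at both ends of $J$, then $Pu\to0$ in $L^2(J\times\bd)$.
\end{itemize}
\end{lem}

\begin{proof}
For tangential $A$, formula \eqref{green} with $z=Au$ and $v=hD_Nz$ gives Rellich's estimate
\begin{equation}\label{rellich}
\int_J\|hD_NAu\|_\partial^2\,dt\le C\sup_J\big(\|Au\|+\|hD_NAu\|\big)+o(1).
\end{equation}
Since $hD_j=X_j+N_jhD_N$, the operator $h^2\Lambda$ is the sum of $\Lambda(N)(hD_N)^2$ and of terms with at most one factor $hD_N$. By induction on the order and on the number of such factors, $P$ is therefore, near $\bd$, a sum of terms
$$b(x)(hD_N)^lX^\alpha(h^2\Lambda)^j,\qquad l\in\{0,1\}.$$
Apply them to $u$, and note that $(h^2\Lambda)^ju$ is a bounded multiple of a wave. The terms with $l=0$ vanish on $\bd$, and the others are bounded by \eqref{rellich}. This proves a).

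By a), commuting a scalar operator with any operator changes traces by $O(h)$. Replacing $(h^2\Lambda)^ju$ by $u$ changes them by $o(1)$, since the difference is $o(1)$ times a wave. Hence, for tangential $A$,
$$PAu=\sum_\alpha b_\alpha\,hD_NX^\alpha Au+o(1)\quad\text{in }L^2(J\times\bd).$$
Now b) follows from \eqref{rellich} and \eqref{interp}.

For c) we may assume that $P$ is scalar. The last formula with $A=1$ reads $Pu=Qg+o(1)$, with $Q$ tangential. Let $Q^*$ be a tangential operator which acts on $\bd$ as the adjoint of $Q$. Formula \eqref{green} with $v=Q^*Pu$ and $z=u$ gives
$$\frac{c^2}2\int_J\|Pu\|_\partial^2\,dt=\Big[(Q^*Pu,u)\Big]_{\min J}^{\max J}-\frac i2\int_J\big(h[\Lambda,Q^*]Pu,u\big)dt+o(1).$$
The right side tends to $0$ by \eqref{interp}.
\end{proof}

\subsection{Existence of the measures}
A \emph{test symbol} is a smooth function $a(t,x,\xi)$, polynomial in $\xi$ and compactly supported in $t$. After extraction, there is a nonnegative Hermitian matrix measure $M$ on $\RR\times\overline\Omega\times\RR^3$ such that
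\begin{equation}\label{defM}
\int\big(a(t,x,hD)u,u\big)\,dt\to\int\tr(a\,dM)
\end{equation}
for all matrix test symbols.

Indeed, let $z_\alpha$ be the extension of $(hD)^\alpha u$ by $0$ outside $\Omega$. Let $M$ be a semiclassical measure of $z_0$, with $t$ as a parameter. This means that \eqref{defM} holds for $z_0$ and $a\in C_c^\infty(\RR^7)$ (see \cite{GL}, \cite[Chapter 5]{Zw}). The difference $hD_jz_\alpha-z_{\alpha+e_j}$ is a single layer on $\bd$ with density $-ihN_j(hD)^\alpha u$. By Lemma \ref{traces} a) and the trace theorem, its image under $(1-h^2\Delta)^{-1/2}$ is $O(h^{1/2})$ in $L^2(J\times\RR^3)$, for bounded $J$. Let $\chi_R=\chi(hD/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. In that space we obtain
$$\chi_Rz_\alpha-\chi_R(hD)^\alpha z_0\to0,\qquad\limsup_{h\to0}\|z_\alpha-\chi_Rz_\alpha\|\le C/R.$$
Letting $R\to\infty$ shows that $M$ has locally finite moments in $\xi$ and that \eqref{defM} holds.

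Set $m=\tr M$. Its marginal in time is $dt$. If $Pu\to0$ locally uniformly in $t$, then $pM=0$, as one sees by taking $a=\theta(t)p^*p$. In particular,
\begin{equation}\label{char}
\Lambda(\xi)M=M.
\end{equation}

Likewise, all the $X^\alpha g$ are bounded in $L^2(J\times\bd)$. The trace of a semiclassical measure of $(\Lambda(N)/2)^{1/2}g$ is thus a measure $\nu\ge0$ on $\RR\times T^*\bd$ such that, for scalar test symbols $b(t,x,\eta)$,
\begin{equation}\label{defnu}
\frac12\int\big(b(t,x,X)g,\Lambda(N)g\big)_\partial\,dt\to\int b\,d\nu.
\end{equation}

\subsection{Propagation}
Let $G$ be a positive definite real symmetric matrix.

\begin{Def}
A \emph{$G$-trajectory} on a bounded open interval $I$ is a pair $(x,\xi)$, where $x:I\to\overline\Omega$ is Lipschitz and $\xi$ is right-continuous with bounded variation, such that
$$\dot x=G\xi,\qquad \xi\cdot G\xi=1,\qquad \dot\xi=N(x)\,\ell,$$
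for a finite measure $\ell\ge0$ carried by $\{t:\ x(t)\in\bd\}$.
\end{Def}

\begin{prop}\label{super}
Assume that
\begin{equation}\label{velocity}
\tfrac12\tr\big(\partial_{\xi_j}\Lambda(\xi)\,M\big)=(G\xi)_j\,m,\qquad j=1,2,3.
\end{equation}
Then on each bounded open interval $I$ there is a random $G$-trajectory such that
\begin{equation}\label{repr}
\int a\,dm=\EE\int_Ia(t,x(t),\xi(t))\,dt,\qquad a\in C_c(I\times\RR^6).
\end{equation}
\end{prop}

For a scalar wave, \eqref{velocity} always holds, with $G=c^2\mathrm{Id}$.

\begin{proof}
Let $p(\xi)=\xi\cdot G\xi$ and $\cT=\partial_t+G\xi\cdot\nabla_x$. Multiply \eqref{velocity} by $\xi_j$ and sum. Euler's identity and \eqref{char} show that $p=1$ on $\supp m$.

\emph{First step: a continuity equation.}
Let $a$ be a scalar test symbol which, for $x\in\bd$, has the form $a_0(t,x,\eta)+a_1(t,x,\eta)\,N\cdot\xi$. By Lemma \ref{traces} a), the trace of $v=a(t,x,hD)u$ is $a_1(t,x,X)g+O(h)$. Moreover,
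$$\tfrac{ih}2\Box v=\big(\partial_ta+\tfrac12\nabla_\xi\Lambda\cdot\nabla_xa\big)(t,x,hD)u+o(1).$$
Integrating \eqref{green} with $z=u$, and using \eqref{defM}, \eqref{defnu} and \eqref{velocity}, we obtain
\begin{equation}\label{transport}
\int\cT a\,dm+\int a_1\,d\nu=0.
\end{equation}

For $x$ near $\bd$, consider the quadratic form $r(x,\xi)=\min_sp(\xi+sN(x))$. It lies in $[0,1]$ on $\supp m$, and depends only on $(x,\eta)$ when $x\in\bd$. Take $a=\theta(t)\chi(x)r^jN\cdot\xi$, where $\theta\ge0$ and $\chi$ is a cutoff equal to $1$ on $\bd$. Then \eqref{transport} gives $\int\theta r^jd\nu\le Cj$ for all $j\ge1$, so $r\le1$ on $\supp\nu$. In other words, on $\supp\nu$ the line $\eta+\RR N$ meets the ellipsoid $\{p=1\}$, at two points $\xi^-,\xi^+$ which may coincide.

Now let $a$ be any scalar test symbol. For $x\in\bd$ and $\xi=\eta+sN$, divide $a$ by $p-1$ as polynomials in $s$:
$$a=q\,(p-1)+a_0+a_1s.$$
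Extend $q$ to a test symbol. Since $\cT(q(p-1))=(p-1)\cT q$ vanishes on $\supp m$, formula \eqref{transport} holds for $a$ too. On $\supp\nu$, the coefficient $a_1$ is the slope of $a$ between $\xi^-$ and $\xi^+$, that is, the mean of $N\cdot\nabla_\xi a$ over the segment $[\xi^-,\xi^+]$. Let $f\ge0$ be the measure on $\RR\times\bd\times\{p\le1\}$ obtained by spreading $\nu$ uniformly over these segments. Then $\int a_1d\nu=\int N\cdot\nabla_\xi a\,df$. By polynomial approximation in $C^1$,
\begin{equation}\label{continuity}
\partial_tm+\dv_x(G\xi\,m)+\dv_\xi(Nf)=0\quad\text{in }\mathcal D'(\RR\times\RR^6).
\end{equation}

\emph{Second step: smoothing.}
Let $\mathcal O\subset\RR^6$ be an open ball containing $\overline\Omega\times\{p\le1\}$. Let $\rho_\eps\ge0$ be a mollifier on $\RR^7$, supported in the ball of radius $\eps$. On $\RR\times\mathcal O$ set
$$m_\eps=\rho_\eps*m+\eps,\qquad b_\eps=\frac1{m_\eps}\big(\rho_\eps*(G\xi\,m),\ \rho_\eps*(Nf)\big).$$
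For small $\eps$, the field $b_\eps$ is smooth and vanishes near $\partial\mathcal O$. By \eqref{continuity}, $\partial_tm_\eps+\dv(m_\eps b_\eps)=0$, so the flow of $b_\eps$ transports $m_\eps$. Hence there is a random integral curve $(x_\eps,\xi_\eps)$ of $b_\eps$ whose law at each time $t$ has density $m_\eps(t)/(1+\eps|\mathcal O|)$. Let $\ell_\eps(t)\ge0$ be the value of $(\rho_\eps*f)/m_\eps$ along this curve. The functions $G\xi$, $N$ and $d$ vary by $O(\eps)$ on balls of radius $\eps$. Therefore
\begin{gather}
\label{path1}
|\dot x_\eps|\le C,\qquad|\dot\xi_\eps-N(x_\eps)\ell_\eps|+|d(x_\eps)|\,\ell_\eps\le C\eps\,\ell_\eps,\\
\label{path2}
\EE\int_I\Big(\ell_\eps+\frac1\eps|\dot x_\eps-G\xi_\eps|\Big)dt\le C.
\end{gather}
In particular the total variation of $\xi_\eps$ has bounded expectation. The laws of the curves are thus tight in $C(\overline I)\times L^1(I)$. By the theorems of Prokhorov and Skorokhod, we may assume that the curves converge almost surely in this space, along a sequence $\eps\to0$.

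The limit $(x,\xi)$ satisfies \eqref{repr}. Hence, almost surely, $x\in\overline\Omega$ and $p(\xi)=1$ almost everywhere. By Fatou's lemma, the integral in \eqref{path2} is almost surely bounded along a subsequence, which may depend on the sample. Along a further subsequence, $\ell_\eps\,dt$ converges weakly to a measure $\ell\ge0$. In the limit $\dot x=G\xi$, and \eqref{path1} gives $\dot\xi=N(x)\ell$ and $d(x)\ell=0$.
\end{proof}

\begin{lem}\label{isray}
If $G=c^2\mathrm{Id}$, every $G$-trajectory is a ray of speed $c$.
\end{lem}

\begin{proof}
In $\Omega$ the motion is free. Consider a time of contact with $\bd$, say $t=0$. Near it, set $y=d(x)\ge0$, $n=\nabla d(x)$ and $\tau=\dot x-\dot y\,n$. Since $|n|=1$ and $d''n=0$, we have $k=d''(x)\tau\cdot\tau$ and
$$\ddot y=k+c^2\ell,\qquad\dot\tau=-kn-\dot y\,d''(x)\tau.$$
So $\tau$, $k$ and $\dot y^2=c^2-|\tau|^2$ are Lipschitz, and $\frac d{dt}\dot y^2=2k\dot y$.

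If $\dot y^2(0)>0$, then $\dot y(0+)=-\dot y(0-)>0$, because $y\ge0$. This is an isolated specular reflection.

If $\dot y^2(0)=0$ and $k(0)>0$, then $\dot y$ is continuous at $0$ and strictly increasing near $0$. Thus $y>0$ for small $t\ne0$, and $\ell$ has no atom at $0$. The motion is free near $0$.

If $\dot y^2(0)=0$ and $k(0)\le0$, let $F=\dot y^2-2k(0)y\ge\dot y^2$. Then $F(0)=0$ and $|\dot F|=2|(k-k(0))\dot y|\le C|t|\sqrt F$. Hence $|\dot y|\le\sqrt F\le Ct^2$. It follows that $\dot x=\tau+\dot y\,n$ is differentiable at $0$, with derivative $-k(0)N$.
\end{proof}

\section{Sufficient condition}\label{sec.CS}

\begin{prop}\label{CS}
If the decay is not uniform, there are $\Bbf$-resistant rays of every duration $T>0$.
\end{prop}

\begin{proof}
Let $u$ be the wave given by Proposition \ref{reduction} a), and write its measure as $M=Rm$, with $R\ge0$ of trace $1$. At $m$-almost every point, each nonzero vector $e$ in the range of $R$ satisfies
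$$\Lambda(\xi)e=e,\qquad\xi\wedge(e\wedge e_1)=\xi_1e-(\xi\cdot e)e_1=0.$$
Since $c_L\ne c_T$, the first equation leaves two possibilities. Either $c_T|\xi|=1$ and $\xi\cdot e=0$, and then the second equation gives $\xi\in K_T$. Or $c_L|\xi|=1$ and $e$ is parallel to $\xi$, and then it gives $\xi\in K_L$. In both cases,
$$\tfrac12\,\bar e\cdot\partial_{\xi_j}\Lambda(\xi)e=c_T^2\xi_j|e|^2+(c_L^2-c_T^2)\re(\bar e_j\,\xi\cdot e)=(G_0\xi)_j|e|^2.$$
Thus \eqref{velocity} holds with $G=G_0$, and $m$ is carried by $\{\xi\in K_L\cup K_T\}$. Proposition \ref{super} provides a $G_0$-trajectory on $(0,T)$ with $\xi\in K_L\cup K_T$.

The sets $K_L$ and $K_T$ are a positive distance apart and $\xi$ has bounded variation, so $\xi$ passes from one to the other finitely many times. Between these times $G_0\xi=c_Z^2\xi$, and the curve is a ray of speed $c_Z$ by Lemma \ref{isray}. At such a time, $x\in\bd$ and $\xi(t+)-\xi(t-)=sN$ with $s>0$, so $\eta$ is continuous. Since $\xi(t+)$ and $\xi(t-)$ are orthogonal, $sN\cdot\xi(t\pm)=\pm|\xi(t\pm)|^2\ne0$. The point is therefore hyperbolic for both speeds, and the curve is a $\Bbf$-resistant ray.
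\end{proof}

\section{Necessary condition}\label{sec.CN}

We now use the assumption on the order of contact. Together with Propositions \ref{reduction} b) and \ref{CS}, the next statement completes the proof of Theorem \ref{main}.

\begin{prop}\label{CN}
If a $\Bbf$-resistant ray $\gamma(t)=(x(t),\xi(t))$ is defined on a neighbourhood of $[0,T]$, there is a Lam\'e wave such that $\int_0^T\|u\wedge e_1\|^2dt\to0$.
\end{prop}

A \emph{packet} at $(x^*,\xi^*)\in\overline\Omega\times\RR^3$ is a tame sequence $z$, vanishing on $\bd$, such that
$$\|z\|=1,\qquad(x-x^*)z\to0,\qquad(hD-\xi^*)z\to0.$$
A vector-valued packet is \emph{polarized} if $z\wedge e_1\to0$. By \eqref{interp}, a packet satisfies
\begin{equation}\label{packet}
Pz=p(x^*,\xi^*)z+o(1)
\end{equation}
for every operator $P$ with symbol $p$. We shall also use the identity
\begin{equation}\label{eone}
\Lambda(\xi)e_1=\Lambda_Z(\xi)e_1=e_1,\qquad\xi\in K_Z.
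\end{equation}
We show that a polarized packet follows $\gamma$. In the two lemmas below, $u$ is a Lam\'e wave.

\subsection{Between two conversions}

\begin{lem}\label{piece}
Let $(t',t'')\subset(0,T)$ contain no conversion. Assume that $u(s_h)$ is a polarized packet at $\gamma(t'+)$, for some $s_h\to t'$. Then, after extraction, $u(t)$ is a polarized packet at $\gamma(t)$ for almost every $t\in(t',t'')$.
\end{lem}

\begin{proof}
Let $Z$ be the type of $\gamma$ on $(t',t'')$. By \eqref{packet}, $(c_Z^2h^2\Delta+1)u_1(s_h)\to0$. Lemma \ref{cutoff} gives a scalar wave $\phi$ of speed $c_Z$ with $\phi(s_h)e_1-u(s_h)\to0$. In particular, $\phi(s_h)$ is a packet at $\gamma(t'+)$.

By Proposition \ref{super} and Lemma \ref{isray}, the measure of $\phi$ is represented near $[t',t'']$ by a random ray $(\tilde x,\tilde\xi)$ of speed $c_Z$. Apply \eqref{speed} to $\phi$, with $s=s_h$ and with $A$ a component of $x-x(t')$ or of $X-\eta(t')$. In the limit,
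$$\EE\big(|\tilde x(t)-x(t')|^2+|\tilde\eta(t)-\eta(t')|^2\big)\le C|t-t'|$$
for almost every $t$, and so for $t=t'$ by continuity. By uniqueness of rays, $(\tilde x,\tilde\xi)=\gamma$ on $(t',t'')$ almost surely. The integrands in \eqref{defM} are bounded in $t$, so that formula allows bounded measurable factors depending on $t$. Therefore
$$\int_{t'}^{t''}\|(x-x(t))\phi\|^2+\|(hD-\xi(t))\phi\|^2\,dt\to0.$$
After extraction, $\phi(t)$ is a packet at $\gamma(t)$ for almost every $t\in(t',t'')$. Fix such a $t$ and let $J=[s_h,t]$.

Set $v=\Lambda_Z(hD)(\phi e_1)$. By \eqref{proj}, $v$ solves the Lam\'e system in $\Omega$. By \eqref{packet}, \eqref{eone} and dominated convergence, $v-\phi e_1\to0$ at both ends of $J$ and in $L^2(J\times\Omega)$. Lemma \ref{traces} c) shows that it tends to $0$ in $L^2(J\times\bd)$, where it equals $v$. Formula \eqref{green} for the Lam\'e system now gives
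$$(v(t),u(t))=(v(s_h),u(s_h))+o(1)=1+o(1).$$
Hence $(\phi(t)e_1,u(t))\to1$. Both vectors have norm $1$, so $u(t)-\phi(t)e_1\to0$. We conclude by \eqref{interp}.
\end{proof}

\subsection{Conversions}

\begin{lem}\label{conversion}
Let $t^*$ be a conversion time. Assume that $u(t)$ is a polarized packet at $\gamma(t)$ for almost every $t<t^*$ close to $t^*$. Then $u(s_h)$ is a polarized packet at $\gamma(t^*+)$, for some $s_h\to t^*$.
\end{lem}

\begin{proof}
Let $x^*,\eta^*,N^*$ be the values of $x,\eta,N$ along $\gamma$ at time $t^*$. For $Z\in\{L,T\}$, set
$$\zeta_Z=\sqrt{c_Z^{-2}-|\eta^*|^2}>0,\qquad\xi_Z^\pm=\eta^*\pm\zeta_ZN^*.$$
Then $\xi(t^*-)=\xi_Y^-\in K_Y$ and $\xi(t^*+)=\xi_W^+\in K_W$, where $\{Y,W\}=\{L,T\}$. We split $h^2\Lambda u$ into incoming and outgoing parts:
$$h^2\Lambda u=u_L^-+u_T^-+u_L^++u_T^+,\qquad u_Z^\pm:=\frac12\Big(1\pm\frac{N^*\cdot hD}{\zeta_Z}\Big)\Lambda_Z(hD)u.$$
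By \eqref{proj}, $(\partial_t^2-c_Z^2\Delta)u_Z^\pm=0$, $\curl u_L^\pm=0$ and $\dv u_T^\pm=0$.

\emph{First step: each part has a single frequency.}
A diagonal argument gives $r_h<t^*$, $r_h\to t^*$, such that $u(r_h)$ is a polarized packet at $(x^*,\xi_Y^-)$. By \eqref{packet} and \eqref{eone},
\begin{equation}\label{initial}
u_Z^+(r_h)\to0,\qquad u_Z^-(r_h)\wedge e_1\to0,\qquad Z=L,T.
\end{equation}
By \eqref{speed}, $(x-x^*)u(t^*)\to0$. Using \eqref{interp}, we can thus choose $\delta\to0$ so slowly that
\begin{equation}\label{slow}
\eps_h+\int_\Omega d(x)\,|u_Z^-(t^*)|^2dx=o(\delta),\qquad Z=L,T.
\end{equation}
Let $J=[r_h,t^*+\delta]$. Write $F\approx0$ if $\sup_J\|F\|\to0$ and $F\to0$ in $L^2(J\times\bd)$. Since $|J|\to0$, \eqref{speed} shows that $(x-x^*)u$ and $(X-\eta^*)u$ tend to $0$ uniformly on $J$. By \eqref{interp}, \eqref{wave} and Lemma \ref{traces} a), b), for every operator $P$,
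$$P(x-x^*)u\approx0,\quad P(X-\eta^*)u\approx0,\quad P(h^2\Lambda-1)u\approx0,\quad hPu\approx0.$$
So, up to such errors, we may set $x=x^*$ and $\xi=\eta^*+\zeta N^*$, where $\zeta=N^*\cdot\xi$, in the symbol of any operator applied to $u$. For such $\xi$, \eqref{proj} gives
$$c_Z^2(\zeta-\zeta_Z)(\zeta+\zeta_Z)\Lambda_Z(\xi)=\Lambda_Z(\xi)(\Lambda(\xi)-1).$$
Consequently,
\begin{equation}\label{mono}
(x-x^*)u_Z^\pm\approx0,\qquad(hD-\xi_Z^\pm)u_Z^\pm\approx0.
\end{equation}

\emph{Second step: balance of mass.}
Let $z=e\cdot u_Z^\pm$, with $e$ a constant vector. As $z$ solves a scalar wave equation, $\partial_t\rho+\dv j=0$, where $\rho=\re(\bar z\,ih\partial_tz)$ and $j=c_Z^2\re(\bar z\,hDz)$. Hence
\begin{equation}\label{balance}
\frac d{dt}\int_\Omega\rho=\int_{\bd}\nabla d\cdot j,\qquad\frac d{dt}\int_\Omega d(x)\rho=\int_\Omega\nabla d\cdot j.
\end{equation}
By \eqref{wave}, $\rho=|z|^2+O(\eps_h)$ in $L^\infty(J;L^1(\Omega))$. By \eqref{mono}, $\nabla d\cdot j=\pm c_Z^2\zeta_Z|z|^2+o(1)$, both in this space and in $L^1(J\times\bd)$.

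For the incoming parts, integrate the second identity in \eqref{balance} over $[t^*,t^*+\delta]$. Since $d\ge0$, \eqref{slow} gives
$$\int_{t^*}^{t^*+\delta}\|u_L^-\|^2+\|u_T^-\|^2\,dt=o(\delta).$$
We can therefore choose $s_h\in[t^*,t^*+\delta]$ such that $u_L^-(s_h)\to0$ and $u_T^-(s_h)\to0$. Let $\Sigma=[r_h,s_h]\times\bd$. For all four parts, the first identity in \eqref{balance} gives
\begin{equation}\label{flux}
\|z(s_h)\|^2-\|z(r_h)\|^2=\pm c_Z^2\zeta_Z\|z\|_{L^2(\Sigma)}^2+o(1).
\end{equation}

\emph{Third step: polarization.}
By \eqref{initial} and \eqref{flux}, $u_Z^-\wedge e_1\to0$ in $L^2(\Sigma)$ for both $Z$. The sum of the four parts vanishes on $\Sigma$, so
$$(u_L^++u_T^+)\wedge e_1\to0\quad\text{in }L^2(\Sigma).$$
Since $\curl u_L^+=0$ and $\dv u_T^+=0$, \eqref{mono} shows that, up to $o(1)$ in $L^2(\Sigma)$, $u_Z^+$ takes its values in $E_Z$, where
$$E_L=\CC\,\xi_L^+,\qquad E_T=\{e\in\CC^3:\ \xi_T^+\cdot e=0\}.$$
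We have $\CC^3=E_L\oplus E_T$, because $\xi_L^+\cdot\xi_T^+=|\eta^*|^2+\zeta_L\zeta_T>0$. We have $e_1\in E_W$, because $\xi_W^+\in K_W$. Projecting on the two summands, we find that $u_Y^+\to0$ and $u_W^+\wedge e_1\to0$ in $L^2(\Sigma)$. By \eqref{initial} and \eqref{flux}, the same limits hold in $L^2(\Omega)$ at time $s_h$.

Thus $u(s_h)=u_W^+(s_h)+o(1)$. By \eqref{mono} and \eqref{interp}, $u(s_h)$ is a polarized packet at $(x^*,\xi_W^+)$.
\end{proof}

\subsection{Conclusion of the proof}
Let $(x^*,\xi^*)=\gamma(0+)$. Choose a smooth function $\chi$ of $L^2$ norm $1$, supported in the unit ball, and set
$$z=h^{-3/4}\chi\Big(\frac{x-x^*}{\sqrt h}-2N(x^*)\Big)e^{ix\cdot\xi^*/h}\,e_1.$$
For small $h$ its support lies in $\Omega$, even if $x^*\in\bd$. It is a polarized packet at $(x^*,\xi^*)$, and $(h^2\Lambda-1)z\to0$ by \eqref{packet} and \eqref{eone}. Lemma \ref{cutoff} gives a Lam\'e wave $u$ such that $u(0)$ is a polarized packet at the same point.

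Apply Lemmas \ref{piece} and \ref{conversion} alternately. There are finitely many conversions, so after finitely many extractions $u(t)\wedge e_1\to0$ for almost every $t\in(0,T)$. Proposition \ref{CN} follows by dominated convergence. \qed

\end{document}
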